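\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\Gamma}
\newcommand{\m}{\mathfrak m}

\begin{document}

\title{Acyclic quivers are minimal in their mutation classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an acyclic quiver has the least number of arrows in its mutation class, and that only acyclic quivers attain this number. More precisely, for every $m$, an acyclic quiver minimizes the number of pairs of vertices joined by at least $m$ arrows. This follows from a bound valid in every mutation class, which we obtain using gradings of quivers with potentials.
\end{abstract}

\maketitle

\section*{Introduction}

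Quiver mutation is the combinatorial rule underlying the cluster algebras of Fomin and Zelevinsky \cite{fz}. The mutation class of a quiver is usually infinite, and then contains quivers with arbitrarily many arrows. It is much harder to say how few arrows a quiver in a given class can have. A mutation both creates and cancels arrows, and the rule itself gives no control over the cancellation in a long sequence of mutations.

The best understood classes are those containing an acyclic quiver, that is, a quiver without oriented cycles. Caldero and Keller \cite{ck} proved that any two acyclic quivers in such a class are related by mutations at sinks and sources. It is natural to ask whether these quivers are the smallest members of the class. For three vertices this follows from the descent procedures of \cite{abbs,bbh}. When any two vertices of the acyclic quiver are joined by at least two arrows, it follows from Warkentin's theory of forks \cite{wa}, and for trees it is clear, since mutation preserves connectedness. As far as we know, the question has been open for general acyclic quivers with four or more vertices. We refer to \cite{ahjl} for recent work on recognizing such classes in rank four, and to \cite{la} for the classes in which the number of arrows is constant.

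In this paper we answer the question for any number of vertices, in a strong form. List the multiplicities of the edges of a quiver in decreasing order. We prove that if $Q$ is acyclic and $Q'$ is mutation equivalent to $Q$, then the list for $Q'$ dominates the list for $Q$ term by term. Thus $Q$ simultaneously minimizes the number of arrows, the number of adjacent pairs of vertices, and the largest multiplicity. Moreover, each independent chordless oriented cycle of $Q'$ costs at least one additional arrow.

The underlying result does not need $Q$ to be acyclic. In any quiver, the edges lying on no oriented cycle give a lower bound for all quivers in the mutation class. It follows, for instance, that the number of arrows at a sink or a source is bounded in every mutation class.

The proof replaces the number of arrows between two vertices by a Laurent polynomial recording their degrees in a suitable grading. The potentials of Derksen, Weyman and Zelevinsky \cite{dwz} guarantee that arrows which cancel have opposite degrees. As a result, the ring generated by these Laurent polynomials is unchanged by mutation, and the inequalities come from counting its generators. Graded mutation of quivers with potentials is due to Amiot and Oppermann \cite{ao}. The principle that symmetries are carried along by derived equivalences goes back to \cite{hs,ro}.

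Our results compare the two ends of a mutation sequence. We do not prove that an acyclic quiver can be reached by mutations which never increase the number of arrows, and we do not treat skew-symmetrizable matrices.

Section 1 contains the background and the precise statements. In section 2 we construct the invariant ring. We use it to count multiple edges in section 3, and to count all edges and arrows in section 4. Section 5 gives some consequences for cluster algebras.

\section{Preliminaries}

\subsection{Quivers and mutation}

Quivers are finite, with vertices $1,\dots,n$ and no loops. Unless otherwise stated, they have no oriented cycles of length two. We write $|Q|$ for the number of arrows of $Q$.

The \emph{premutation} $\widetilde\mu_k(Q)$ at a vertex $k$ is obtained by adding an arrow $[ab]\colon i\to j$ for each pair of arrows $a\colon i\to k$ and $b\colon k\to j$, and replacing each arrow $a$ incident with $k$ by an arrow $a^*$ in the opposite direction. It may have $2$-cycles. Removing a maximal family of disjoint $2$-cycles gives the \emph{mutation} $\mu_k(Q)$. Two quivers are \emph{mutation equivalent} if, up to isomorphism, they are related by a sequence of mutations.

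An \emph{edge} of $Q$ is an unordered pair of vertices joined by at least one arrow, and its \emph{multiplicity} is the number of such arrows. We call an edge \emph{acyclic} if its arrows lie on no oriented cycle. Equivalently, its ends lie in different strongly connected components of $Q$. For $m\geq 1$ we use the following notation:
\begin{itemize}
\item[-] $\nu_m(Q)$ is the number of edges of multiplicity at least $m$;
\item[-] $\alpha_m(Q)$ is the number of acyclic edges of multiplicity at least $m$;
\item[-] $s(Q)$ is the number of strongly connected components.
\end{itemize}
Note that $|Q|=\sum_m\nu_m(Q)$. If $Q$ is acyclic, then $\alpha_m(Q)=\nu_m(Q)$ and $s(Q)=n$.

A \emph{chordless oriented cycle} is a full subquiver whose edges form a single cycle, cyclically oriented. Multiple arrows are allowed. We identify it with the sum of its edges in the free abelian group on the edges of $Q$, and let $c(Q)$ be the rank of the subgroup generated by all chordless oriented cycles. An oriented cycle of minimal length has no chord, so $c(Q)=0$ if and only if $Q$ is acyclic.

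\subsection{Potentials}

We recall what we need from \cite{dwz}, working over $\C$ and composing paths from left to right. Let $Q$ be a quiver, possibly with $2$-cycles, and let $\m$ be the ideal generated by the arrows in its completed path algebra. A \emph{potential} $W$ is a possibly infinite linear combination of oriented cycles of positive length, considered up to rotation of cycles. A \emph{right-equivalence} is an isomorphism of completed path algebras which fixes the vertices and takes one potential to the other.

The pair $(Q,W)$ is \emph{reduced} if $W\in\m^3$. It is \emph{trivial} if, after a linear change of arrows, $W=\sum_l a_lb_l$, where the $a_l$ and $b_l$ are all the arrows, each listed once. Every $(Q,W)$ is right-equivalent to the direct sum of a trivial pair and a reduced pair, and the reduced part is unique up to right-equivalence \cite[Theorem 4.6]{dwz}.

If $Q$ has no $2$-cycles, then $\mu_k(Q,W)$ is the reduced part of $\widetilde\mu_k(Q)$ with the potential
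\begin{equation}\label{premutation}
[W]+\sum_{a\colon i\to k,\ b\colon k\to j}[ab]\,b^*a^*.
\end{equation}
Here $[W]$ is obtained from $W$ by replacing each passage $ab$ through $k$ by $[ab]$. The potential $W$ is \emph{non-degenerate} if no sequence of mutations of $(Q,W)$ produces a $2$-cycle. It is \emph{rigid} if, up to rotation, every oriented cycle lies in the closed ideal generated by the cyclic derivatives of $W$. In particular, the zero potential on $Q$ is rigid if and only if $Q$ is acyclic.

\begin{thm}\label{dwz}
Let $Q$ be a quiver without $2$-cycles.
\begin{itemize}
\item[(a)] There is a non-degenerate potential on $Q$.
\item[(b)] If $(Q,W)$ is non-degenerate, then so is $\mu_k(Q,W)$, and its quiver is $\mu_k(Q)$.
\item[(c)] A rigid potential on $Q$ is non-degenerate. Rigidity is preserved by mutation and by restriction to a full subquiver.
\end{itemize}
\end{thm}

\begin{proof}
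In \cite{dwz}, see Corollary 7.4 for (a), Proposition 7.1 for (b), and Corollaries 8.2 and 6.11 and Proposition 8.9 for (c).
\end{proof}

\subsection{Main results}

Our first result applies to an arbitrary mutation class.

\begin{thm}\label{general}
Let $Q$ and $Q'$ be mutation equivalent quivers with $n$ vertices. Then
\begin{itemize}
\item[(a)] $\nu_m(Q')\geq\alpha_m(Q)$ for all $m\geq2$;
\item[(b)] $\nu_1(Q')\geq\alpha_1(Q)+n-s(Q)$.
\end{itemize}
\end{thm}

For classes containing an acyclic quiver we obtain the following.

\begin{thm}\label{main}
Let $Q$ be an acyclic quiver, and let $Q'$ be mutation equivalent to $Q$.
\begin{itemize}
\item[(a)] There is an injective map from the edges of $Q$ to the edges of $Q'$ which takes each edge to an edge of at least the same multiplicity.
\item[(b)] We have $|Q'|\geq|Q|+c(Q')$.
\item[(c)] We have $|Q'|=|Q|$ if and only if $Q'$ is acyclic.
\end{itemize}
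\end{thm}

Theorem \ref{general}(a) is proved in Section \ref{multiple}, and the remaining statements in Section \ref{counting}.

\section{An invariant of graded mutation}

In this section we attach a commutative ring to a graded quiver, and show that it is preserved by mutation in the presence of a suitable potential.

\subsection{Gradings and characters}

Let $\G$ be a free abelian group of finite rank, written multiplicatively. Its group ring $\Z[\G]$ has an involution $x\mapsto\overline x$ given by $\overline\gamma=\gamma^{-1}$ for $\gamma\in\G$.

Let $Q$ be a quiver, possibly with $2$-cycles. A \emph{grading} assigns a degree $\deg a\in\G$ to each arrow $a$, and the degree of a path is the product of the degrees of its arrows. We call a potential \emph{invariant} if all cycles occurring in it have degree $1$. We call the grading \emph{balanced} if all oriented cycles of $Q$ have degree $1$. In that case every potential is invariant.

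For vertices $i$ and $j$, define elements of $\Z[\G]$ by
$$\chi_{ij}=\sum_{a\colon i\to j}\deg a,\qquad X_{ij}=\chi_{ij}-\overline{\chi_{ji}}.$$
Let $R(Q)$ be the unital subring of $\Z[\G]$ generated by all the $X_{ij}$.

Suppose that $Q$ has no $2$-cycles. If $e$ is an edge whose arrows go from $i$ to $j$, we call $\chi_e=\chi_{ij}$ the \emph{character} of $e$. Its coefficients are non-negative, and their sum is the multiplicity of $e$. Since $X_{ij}=\chi_e$ and $X_{ji}=-\overline{\chi_e}$, we have
\begin{equation}\label{generators}
R(Q)=\Z[\,\chi_e,\ \overline{\chi_e}\mid e\text{ an edge of }Q\,].
\end{equation}

\subsection{Cancellation of $2$-cycles}

We need a graded form of the splitting theorem, as in \cite{ao}. We include the argument, which consists in following the degrees through the proof of \cite[Theorem 4.6]{dwz}.

\begin{lem}\label{splitting}
Let $Q$ be a graded quiver, possibly with $2$-cycles, and let $W$ be an invariant potential. Then the reduced part of $(Q,W)$ is represented by a graded quiver with an invariant potential and with the same matrix $(X_{ij})$ as $Q$.
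\end{lem}

\begin{proof}
Let $A_{ij}^\gamma$ be the span of the arrows $i\to j$ of degree $\gamma$. The quadratic part of $W$ lies in
$$\bigoplus_{i<j}\ \bigoplus_{\gamma\in\G}A_{ij}^\gamma\otimes A_{ji}^{\gamma^{-1}}.$$
After a change of basis in each $A_{ij}^\gamma$, it equals $\sum_l a_lb_l$, where the $a_l$ and $b_l$ are distinct arrows and $\deg b_l=(\deg a_l)^{-1}$. By rotating cycles we can write
\begin{equation}\label{form}
W=\sum_l(a_lb_l+a_lu_l+v_lb_l)+W_0,
\end{equation}
where $u_l,v_l\in\m^p$ for some $p\geq2$, and where $W_0\in\m^3$ involves none of the $a_l$ and $b_l$. Since $W$ is invariant, $u_l$ is homogeneous of the same degree as $b_l$, and $v_l$ is homogeneous of the same degree as $a_l$.

Hence the automorphism $\varphi$ with $\varphi(a_l)=a_l-v_l$ and $\varphi(b_l)=b_l-u_l$, fixing the other arrows, preserves degrees. Both $\varphi(u_l)-u_l$ and $\varphi(v_l)-v_l$ lie in $\m^{2p-1}$, so
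$$\varphi(W)\equiv\sum_l a_lb_l+W_0\pmod{\m^{2p}}.$$
Thus $\varphi(W)$ is an invariant potential of the form (\ref{form}), with $p$ replaced by $2p-1>p$. On iterating, the composites of these automorphisms converge to a right-equivalence from $W$ to $\sum_l a_lb_l+W'$, where $W'\in\m^3$ is invariant and involves none of the $a_l$ and $b_l$.

The reduced part is therefore the quiver obtained by deleting the $a_l$ and $b_l$, with the potential $W'$. Deleting an arrow $i\to j$ of degree $\gamma$ together with an arrow $j\to i$ of degree $\gamma^{-1}$ changes neither $X_{ij}$ nor $X_{ji}$.
\end{proof}

\subsection{Invariance of the ring}

We can now prove the main result of this section.

\begin{prop}\label{ring}
Let $Q$ be a graded quiver with a non-degenerate invariant potential $W$, and let $Q'$ be mutation equivalent to $Q$. Then $Q'$ has a grading by the same group, and a non-degenerate invariant potential $W'$, such that
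$$R(Q')=R(Q).$$
If $W$ is rigid, then $W'$ can be chosen rigid.
\end{prop}

\begin{proof}
By induction we may assume $Q'=\mu_k(Q)$. Grade $\widetilde\mu_k(Q)$ by
$$\deg[ab]=\deg a\cdot\deg b,\qquad \deg a^*=(\deg a)^{-1},$$
keeping the degrees of the other arrows. Then the potential (\ref{premutation}) is invariant. By Lemma \ref{splitting} and Theorem \ref{dwz}, we obtain a grading of $Q'$ and a non-degenerate invariant potential $W'$, which is rigid if $W$ is rigid. The matrix $(X'_{ij})$ of $Q'$ is that of $\widetilde\mu_k(Q)$, namely
\begin{equation}\label{rule}
X'_{ij}=\begin{cases}
-X_{ij}&\text{if }k\in\{i,j\},\\
X_{ij}+\chi_{ik}\chi_{kj}-\overline{\chi_{jk}\chi_{ki}}&\text{if }k\notin\{i,j\}.
\end{cases}
\end{equation}
By (\ref{generators}) this gives $R(Q')\subseteq R(Q)$. Conversely, the first line of (\ref{rule}) shows that $R(Q')$ contains $\chi_e$ and $\overline{\chi_e}$ for every edge $e$ of $Q$ incident with $k$. The second line then shows that it contains all the $X_{ij}$.
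\end{proof}

Combining this with Theorem \ref{dwz}(a), we get a statement which no longer mentions potentials.

\begin{cor}\label{balanced}
Let $Q$ be a quiver with a balanced grading by $\G$, and let $Q'$ be mutation equivalent to $Q$. Then $Q'$ has a grading by $\G$ with $R(Q')=R(Q)$.
\end{cor}

Note that the grading of $Q'$ need not be balanced.

\section{Multiple edges}\label{multiple}

In this section we prove Theorem \ref{general}(a). We choose a grading for which all characters are symmetric functions. This forces the characters of edges of small multiplicity to have a very special form.

\begin{lem}\label{orbit}
Let $\gamma$ be a Laurent monomial in $t_1,\dots,t_h$ and possibly further variables, and let the symmetric group $S_h$ permute $t_1,\dots,t_h$. If the orbit of $\gamma$ has fewer than $h$ elements, then $t_1,\dots,t_h$ all have the same exponent in $\gamma$.
\end{lem}

\begin{proof}
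Otherwise some exponent is taken by exactly $l$ of these variables, where $0<l<h$. The orbit then has at least $\binom hl\geq h$ elements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}(a)]
Fix $m\geq2$ and put $r=\alpha_m(Q)$. Let $e_1,\dots,e_r$ be the acyclic edges of $Q$ of multiplicity at least $m$, and let $m_1,\dots,m_r$ be their multiplicities. Let $\G$ be free on generators $t_{p,l}$ with $1\leq p\leq r$ and $1\leq l\leq m_p$. Give the arrows of $e_p$ the degrees $t_{p,1},\dots,t_{p,m_p}$, and give all other arrows degree $1$.

This grading is balanced, since the $e_p$ are acyclic. By Corollary \ref{balanced}, there is a grading of $Q'$ such that $R(Q')$ equals
$$R=\Z[x_1,\dots,x_r,\overline{x_1},\dots,\overline{x_r}],\qquad\text{where }x_p=t_{p,1}+\dots+t_{p,m_p}.$$
Every element of $R$ is invariant under $S_{m_1}\times\dots\times S_{m_r}$.

Let $f$ be an edge of $Q'$ of multiplicity less than $m$. Then $\chi_f$ lies in $R$ and involves fewer than $m$ monomials. So the $S_{m_p}$-orbit of each of these monomials has fewer than $m\leq m_p$ elements. By Lemma \ref{orbit}, $\chi_f$ is a Laurent polynomial in the products
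$$d_p=t_{p,1}\cdots t_{p,m_p}.$$

Now define a ring homomorphism
$$\rho\colon\Z[\G]\to\Z[q_1^{\pm1},\dots,q_r^{\pm1}]$$
by $\rho(t_{p,1})=q_p$, $\rho(t_{p,2})=q_p^{-1}$ and $\rho(t_{p,l})=1$ for $l>2$. We have $\rho(d_p)=1$ and
$$\rho(x_p)=\rho(\overline{x_p})=q_p+q_p^{-1}+m_p-2.$$
These $r$ elements are algebraically independent, so $\rho(R)$ has transcendence degree $r$. The same formula shows that $\rho(\overline x)=\rho(x)$ for all $x\in R$.

Applying (\ref{generators}) to $Q'$, we see that $\rho(R)$ is generated by the elements $\rho(\chi_f)$, one for each edge $f$ of $Q'$. If $f$ has multiplicity less than $m$, then $\rho(\chi_f)$ is an integer. Hence $\rho(R)$ is generated by $\nu_m(Q')$ elements, and therefore $\nu_m(Q')\geq r$.
\end{proof}

\section{Edges and arrows}\label{counting}

In this section we complete the proofs of the main results.

\subsection{The number of edges}

The homomorphism $\rho$ is not available for edges of multiplicity one. We use a derivation instead.

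\begin{proof}[Proof of Theorem \ref{general}(b)]
Let $\G$ be free on generators $t_e$, one for each acyclic edge $e$ of $Q$, and $g_i$, one for each vertex $i$. Give all arrows of an acyclic edge $e$ the degree $t_e$, and give every other arrow $i\to j$ the degree $g_jg_i^{-1}$. This grading is balanced. By Corollary \ref{balanced}, there is a grading of $Q'$ with $R(Q')=R(Q)$.

Let $V=\G\otimes_\Z\Q$, written additively. Define additive maps $\varepsilon\colon\Z[\G]\to\Z$ and $\delta\colon\Z[\G]\to V$ by $\varepsilon(\gamma)=1$ and $\delta(\gamma)=\gamma\otimes1$ for $\gamma\in\G$. Then
$$\delta(xy)=\varepsilon(x)\delta(y)+\varepsilon(y)\delta(x),\qquad\delta(\overline x)=-\delta(x).$$
Let $U\subseteq V$ be the span of $\delta(R(Q))$. By (\ref{generators}), $U$ is spanned by the vectors $\delta(\chi_e)$ for the edges $e$ of $Q$. In the same way it is spanned by the vectors $\delta(\chi_f)$ for the edges $f$ of $Q'$, so $\dim U\leq\nu_1(Q')$.

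For an acyclic edge $e$ of $Q$, the vector $\delta(\chi_e)$ is a positive multiple of $\delta(t_e)$. For any other edge, from $i$ to $j$, it is a positive multiple of $\delta(g_j)-\delta(g_i)$. The edges inside a strongly connected component with $h$ vertices form a connected graph, so the corresponding vectors span a space of dimension $h-1$. Therefore $\dim U=\alpha_1(Q)+n-s(Q)$.
\end{proof}

\subsection{The acyclic case}

For the number of arrows we also use the rigidity of the potential.

\begin{proof}[Proof of Theorem \ref{main}]
(a) By Theorem \ref{general} we have $\nu_m(Q')\geq\nu_m(Q)$ for all $m\geq1$. Order the edges of each quiver by decreasing multiplicity. If the $l$-th edge of $Q$ has multiplicity $m$, then $\nu_m(Q')\geq\nu_m(Q)\geq l$. So $Q'$ has an $l$-th edge, and its multiplicity is at least $m$.

(b) Let $\G$ be free on generators $t_a$, one for each arrow $a$ of $Q$, and put $\deg a=t_a$. The zero potential on $Q$ is rigid and invariant. By Proposition \ref{ring}, $Q'$ has a grading with $R(Q')=R(Q)$ and a rigid invariant potential $W'$.

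Let $A$ be the free abelian group on the arrows of $Q'$, and let $\pi\colon A\to\G$ send each arrow to its degree. Then $R(Q')\subseteq\Z[\pi(A)]$. Each $t_a$ occurs in the character of an edge of $Q$, which is an element of $R(Q')$. Hence $\pi$ is surjective, and $\operatorname{Ker}\pi$ has rank $|Q'|-|Q|$.

Let $C$ be a chordless oriented cycle of $Q'$. The restriction of $W'$ to $C$ is rigid by Theorem \ref{dwz}(c). Since $C$ is not acyclic, this restriction is non-zero. So some cycle $w$ of $C$ occurs in $W'$, and it goes round $C$ a positive number of times, say $h$. As $W'$ is invariant, the sum of the arrows of $w$, counted with repetitions, lies in $\operatorname{Ker}\pi$. The homomorphism from $A$ to the free abelian group on the edges, sending each arrow to its edge, takes this sum to $hC$. Thus the image of $\operatorname{Ker}\pi$ contains a non-zero multiple of every chordless oriented cycle, and $\operatorname{Ker}\pi$ has rank at least $c(Q')$.

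(c) If $|Q'|=|Q|$, then $c(Q')=0$ by (b), so $Q'$ is acyclic. If $Q'$ is acyclic, apply (b) in both directions.
\end{proof}

\subsection{Examples}

Let $Q$ have $u\geq1$ arrows $1\to2$, $v\geq1$ arrows $2\to3$ and $w\geq0$ arrows $1\to3$, with characters $x$, $y$ and $z$. Then $\mu_2(Q)$ is an oriented triangle with characters $\overline x$, $\overline y$ and $xy+z$. Together with their conjugates, these generate the same ring as before. The number of arrows has increased by $uv$, so Theorem \ref{main}(b) is an equality here exactly when $u=v=1$.

The same example shows that $\alpha_m(Q)$ cannot be replaced by $\nu_m(Q)$ in Theorem \ref{general}(a). For $u=v=w=1$, the oriented triangle has a double edge, but it is mutation equivalent to a quiver with none. Finally, for $u=v=1$ and $w=0$, the oriented triangle has $\alpha_1=0$ and $s=1$, and it is mutation equivalent to a quiver with two edges. So the term $n-s(Q)$ in Theorem \ref{general}(b) cannot be increased in general.

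\section{Consequences for cluster algebras}

The quivers of the seeds of a skew-symmetric cluster algebra without coefficients form one mutation class. In this section we record what our results say about these quivers.

Although the multiplicities are usually unbounded, the part of the quiver lying outside the oriented cycles is always bounded.

\begin{cor}
Let $Q_0$ be any quiver. Every quiver mutation equivalent to $Q_0$ has at most $|Q_0|$ arrows lying on no oriented cycle. In particular, every sink or source in the mutation class is incident with at most $|Q_0|$ arrows.
\end{cor}

\begin{proof}
For such a quiver $Q$, Theorem \ref{general} gives $\sum_m\alpha_m(Q)\leq\sum_m\nu_m(Q_0)=|Q_0|$.
\end{proof}

\begin{cor}
Assume that all edges of $Q_0$ have multiplicity at most $m$, where $m\geq1$. Then, in every quiver mutation equivalent to $Q_0$, each edge of multiplicity greater than $m$ lies on an oriented cycle.
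\end{cor}

\begin{proof}
For such a quiver $Q$, we have $\alpha_{m+1}(Q)\leq\nu_{m+1}(Q_0)=0$.
\end{proof}

With $m=1$, this applies to the mutable part of every seed of a Grassmannian cluster algebra, since these algebras have a seed without multiple arrows \cite{sc}.

The bound on the number of edges gives an obstruction to finding a planar seed.

\begin{cor}
Let $Q$ be a quiver with $n\geq3$ vertices and $\alpha_1(Q)+n-s(Q)>3n-6$. Then no quiver mutation equivalent to $Q$ is planar. This holds in particular for an acyclic orientation of the complete graph on $n\geq5$ vertices.
\end{cor}

\begin{proof}
A simple planar graph on $n\geq3$ vertices has at most $3n-6$ edges. Now apply Theorem \ref{general}(b).
\end{proof}

Finally, let $Q$ be acyclic and let $K$ be an algebraically closed field. Buan, Marsh and Reiten \cite{bmr} proved that the quivers of the cluster-tilted algebras arising from the cluster category of $KQ$ are the quivers mutation equivalent to $Q$. Theorem \ref{main} therefore has the following reformulation.

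\begin{cor}
Let $B$ be a cluster-tilted algebra arising from $KQ$, with quiver $Q_B$. Then $\nu_m(Q_B)\geq\nu_m(Q)$ for all $m\geq1$, and $|Q_B|\geq|Q|+c(Q_B)$.
\end{cor}

\end{document}
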